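\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PTIME}{\textsf{P}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\lex}{\leq_{\mathrm{lex}}}
\newcommand{\mWhile}[2]{\mathbf{while}\ #1\ \mathbf{do}\ #2}
\newcommand{\prob}[4]{\llbracket #1 \mid #2 \mid #3 \mid #4 \rrbracket}

\title{A Complete Calculus for Non-Termination and the Complexity of Linear Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Complexity of Linear Loops}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  Termination is decidable for affine loops over the reals, the rationals, and the
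  integers, and for non-deterministic linear constraint loops over the reals.
  However, the complexity of these four problems has remained open.
  We determine it in all four cases.
  For constraint loops over the reals, termination is \coNP-complete.
  For affine loops, it is \PTIME-complete over the reals and the rationals, and
  $\Pi_2^p$-complete over the integers.
  All four problems are in \PTIME{} for every fixed number of variables.
  The upper bounds come from a calculus that adapts modular loop acceleration to
  non-termination: It discharges the constraints of a loop group by group, in order of
  decreasing growth, and we prove that it is complete.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Single-path linear loops are a basic model of termination analysis \cite{survey}.
In an \emph{affine loop}, the guard is a conjunction of linear inequations and the body
applies an affine map.
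Termination of such loops was shown to be decidable over $\RR$ by Tiwari \cite{tiwari},
over $\QQ$ by Braverman \cite{braverman}, and over $\ZZ$ by Hosseini, Ouaknine, and
Worrell \cite{how}.
In a \emph{constraint loop}, the body is given by linear inequations as well, so it may be
non-deterministic.
For these loops, Karimov, Ouaknine, and Worrell recently proved decidability over $\RR$
\cite{kow}.

Much less is known about the cost of deciding termination.
To the best of our knowledge, matching bounds are not known for any of the four problems.
For affine loops over $\ZZ$, integer programming gives \coNP-hardness, whereas the
procedure of \cite{opw} for diagonalizable updates needs exponential space.
For constraint loops over $\RR$, a polynomial-time algorithm is known for two variables
\cite{gk}.
In this paper, we close these gaps.

\begin{theorem}[Complexity of Termination]
  \label{thm:main}
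  Termination is
  \begin{enumerate}
  \item \coNP-complete for constraint loops over $\RR$,
  \item \PTIME-complete for affine loops over $\RR$ and over $\QQ$, and
  \item $\Pi_2^p$-complete for affine loops over $\ZZ$.
  \end{enumerate}
  For every fixed number of variables, all of these problems are in \PTIME.
\end{theorem}

The theorem allows any mixture of strict and non-strict inequations.
Its proof builds on an idea from Frohn's calculus for loop acceleration \cite{frohn}:
A conjunction can be processed piece by piece, where each step benefits from the steps
before it.
We apply this idea to the construction of infinite runs.
Once a constraint has been satisfied with a margin of order $R^n$, it can be ignored by
all later steps that use smaller growth rates.
Our main technical result is that every non-terminating loop can be handled in this way.

Sect.~\ref{sec:prelim} fixes our notation and Sect.~\ref{sec:existing} recalls the
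techniques that we build on.
We define the calculus in Sect.~\ref{sec:calculus} and prove its completeness in
Sect.~\ref{sec:complete}.
Then we derive Thm.~\ref{thm:main} for constraint loops in Sect.~\ref{sec:constraint} and
for affine loops in Sect.~\ref{sec:affine}.
Sect.~\ref{sec:related} discusses related work and Sect.~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:prelim}

A \emph{constraint loop} over $d$ variables is a finite conjunction of \emph{atoms}
\begin{equation}
  \label{loop}\tag{\ensuremath{\TT}}
  \bigwedge_{i \in I}\ \vec{a}_i \vec{x} + \vec{b}_i \vec{x}' \rhd_i c_i
\end{equation}
with integer row vectors $\vec{a}_i,\vec{b}_i$, integers $c_i$, and
${\rhd_i} \in \{>,\geq\}$.
We write $m = |I|$.
All numbers are given in binary.
A \emph{run} is an infinite sequence $\vec{x}(0),\vec{x}(1),\ldots$ such that each pair
$(\vec{x}(n),\vec{x}(n+1))$ satisfies all atoms.
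The loop \emph{terminates over} $S \in \{\RR,\QQ,\ZZ\}$ if it has no run in $S^d$.

An \emph{affine loop} has the form
\[
  \mWhile{\varphi}{\vec{x} \leftarrow A\vec{x} + \vec{c}}
\]
where $\varphi$ is a conjunction of linear inequations over $\vec{x}$.
Here, $A$ and $\vec{c}$ are rational, and they are integral if we consider termination
over $\ZZ$.
We regard affine loops as constraint loops by writing each equation as two atoms.

To \emph{homogenize} a loop, we add a variable $z$ with the constraints $z>0$ and $z'=z$,
and we replace each constant $c$ by $c \cdot z$.
Dividing a run by $z$ shows that this preserves termination over $\RR$ and over $\QQ$.
Runs of the original loop over $\ZZ$ correspond to integral runs with $z=1$.
Except in examples and hardness proofs, we assume that this has been done.
So $c_i = 0$, and $d$ counts $z$ as well.
The \emph{slack} of atom $i$ along a sequence $\vec{x}: \NN \to \RR^d$ is
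\[
  s_i(n) = \vec{a}_i \vec{x}(n) + \vec{b}_i \vec{x}(n+1).
\]

Algebraic numbers are represented by their minimal polynomials and isolating
approximations.
We use the following standard facts \cite{bpr,lll}.
Factoring rational polynomials, isolating and approximating their roots, and comparing the
absolute values of two algebraic numbers take polynomial time.
Moreover, if two non-zero integer polynomials have degree and bit size at most $N$, then
their roots have absolute value at most $2^{\poly(N)}$, and any two distinct roots differ
by at least $2^{-\poly(N)}$.

\section{Existing Techniques}
\label{sec:existing}

\subsection{Modular Acceleration}

The calculus of \cite{frohn} computes a formula that describes $n$ iterations of a loop.
It maintains a partial result together with a partition of the guard into a processed and
an unprocessed part.
A step selects a non-empty set $\chi$ of unprocessed clauses, handles it by a technique
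that may rely on the processed part, and extends the partial result.
One of these techniques, \emph{eventual increase}, exploits that an expression stays
positive if it is positive and has started to grow.
We keep this architecture, but our partial result is a sequence, and the assumption about
the processed part is a lower bound on the growth of its slacks.

\subsection{Linear Programming}

The basic theory of linear inequations \cite{schrijver} is valid over every ordered field.
We need LP duality, complementary slackness, and the following facts.
\begin{itemize}
\item (Stiemke) Either $G\vec{v} \geq 0$, $G\vec{v} \neq 0$ is solvable, or
  $\vec{p}G = 0$ for some $\vec{p} > 0$.
\item (Gordan) Either $G\vec{v} > 0$ is solvable, or $\vec{p}G = 0$ for some
  $\vec{p} \geq 0$, $\vec{p} \neq 0$.
\item A feasible and bounded linear program has an optimal \emph{basic} solution, which is
  obtained by setting some variables to $0$ and solving a non-singular square subsystem
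  for the others.
\end{itemize}
We also need linear programming over number fields of unbounded degree.
This is known to take polynomial time \cite{beling}.
The case that we use has a short proof.

\begin{lemma}[Linear Programming over $\QQ(\rho)$]
  \label{lem:lp}
  Given a real algebraic number $\rho$ and matrices $E,G$ whose entries are rational
  polynomials in $\rho$, one can decide in polynomial time whether $E\vec{v} = 0$,
  $G\vec{v} > 0$ has a real solution.
\end{lemma}
\begin{proof}
  A $\QQ$-basis of the kernel of $E$ over $\QQ(\rho)$ can be computed by rational linear
  algebra, and it spans the real kernel.
  So we may assume that $E$ is absent.
  After scaling, $\rho$ is an algebraic integer and $G$ has entries in $\ZZ[\rho]$.
  A non-zero minor of $(G \mid \vec{1})$ has norm at least $1$ in absolute value, and its
  conjugates are bounded by $2^{\poly}$.
  So its absolute value lies between $2^{-\poly}$ and $2^{\poly}$.
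  Hence if $G\vec{v} > 0$ is solvable, then $G\vec{v} \geq \vec{1}$ has a basic solution
  with $\|\vec{v}\|_\infty \leq T$, for a known bound $T = 2^{\poly}$.
  Let $G$ have $N$ columns, and let the rational matrix $\tilde{G}$ differ from $G$ by at
  most $1/(4NT)$ in each entry.
  Then $G\vec{v}>0$ is solvable iff the rational system
  $\tilde{G}\vec{v} \geq \frac12 \vec{1}$, $\|\vec{v}\|_\infty \leq T$ is solvable. \qed
\end{proof}

\subsection{Dominant Roots}

Let $s(n) = \sum_\lambda c_\lambda(n) \lambda^n$ be a non-zero real sequence, with finitely
many distinct complex $\lambda \neq 0$ and polynomials $c_\lambda$.
Its \emph{order} is the lexicographically largest pair $(|\lambda|,\deg c_\lambda)$ with
$c_\lambda \neq 0$.
The following fact underlies \cite{tiwari,braverman}.

\begin{lemma}[Dominant Roots]
  \label{lem:dominant}
  If $s \geq 0$ has order $(\rho,k)$, then $c_\rho$ has degree $k$ and a positive leading
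  coefficient.
\end{lemma}
\begin{proof}
  Let $\gamma_\lambda$ be the coefficient of $n^k$ in $c_\lambda$.
  Then
  \begin{equation}
    \label{eq:leading}
    \frac{s(n)}{n^k\rho^n} = \sum_{|\lambda| = \rho} \gamma_\lambda (\lambda/\rho)^n + o(1).
  \end{equation}
  For $|\lambda|=\rho$, multiply by $(\lambda/\rho)^{-n}$ and average over
  $1 \leq n \leq N$.
  The limit for $N \to \infty$ is $\gamma_\lambda$.
  As $s \geq 0$, this gives $|\gamma_\lambda| \leq \gamma_\rho$, and some $\gamma_\lambda$
  is non-zero. \qed
\end{proof}

\section{A Calculus for Modular Non-Termination Proofs}
\label{sec:calculus}

Our calculus assembles a run from sequences that have a single growth rate.

\begin{definition}[Mode]
  A \emph{mode} with \emph{base} $\rho > 0$ is a sequence $n \mapsto \rho^n \vec{p}(n)$,
  where $\vec{p}$ is a vector of $d$ real polynomials of degree at most $d$.
  Each of its slacks is $\rho^n$ times a polynomial, whose degree is the \emph{degree} of
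  the slack.
  The zero slack has degree $-1$.
  A mode is \emph{admissible} for $U \subseteq I$ if the slack of each $i \in U$ is zero
  or eventually positive.
  In the latter case, it \emph{discharges} $i$.
\end{definition}

If two modes with the same base are admissible for $U$, then so is their sum.
For each $i \in U$, the degree of its slack is the maximum of the two degrees.

\begin{definition}[Non-Termination Problem]
  A \emph{non-termination problem} is a tuple $\prob{\vec{x}}{P}{U}{R}$ where
  $\vec{x}: \NN \to \RR^d$, $I$ is the disjoint union of $P$ and $U$, and
  $R \in (0,\infty]$.
  It is \emph{consistent} if the slacks along $\vec{x}$ satisfy $s_i = 0$ for $i \in U$
  and $\liminf_n s_i(n)/R^n > 0$ for $i \in P$.
  It is \emph{solved} if $U$ contains no strict atom.
  The \emph{canonical} problem is $\prob{\vec{0}}{\emptyset}{I}{\infty}$.
\end{definition}

So $P$ contains the processed atoms, $U$ contains the unprocessed ones, and $R$ is a
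ceiling for the growth rates that may still be used.

\begin{definition}[Non-Termination Calculus]
  Let $\vec{y}$ be a mode with base $\rho < R$ that is admissible for $U$, and let
  $\chi \subseteq U$ be the set of atoms that it discharges.
  If $\chi \neq \emptyset$, then
  \[
    \prob{\vec{x}}{P}{U}{R} \leadsto
    \prob{\vec{x}+\vec{y}}{P \cup \chi}{U \setminus \chi}{\rho}.
  \]
  A \emph{derivation} is a sequence of such steps that starts with the canonical problem.
  It is \emph{successful} if it ends with a solved problem.
\end{definition}

Note that a step imposes no condition on the atoms in $P$.
Whether it is possible depends only on $U$ and $R$.
As $U$ shrinks in each step, a derivation has at most $m$ steps.

\begin{example}
  Consider the following loop, whose atoms are numbered $1,\ldots,4$:
  \[
    x_1 - x_2 > 0 \ \land\ x_2 > 0 \ \land\ x_1' - 2x_1 \geq 0 \ \land\ x_2 - x_2' \geq 0.
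  \]
  The modes $3^n(1,0)$ and $1^n(0,1)$ give the successful derivation
  \begin{align*}
    \prob{\vec{0}}{\emptyset}{\{1,2,3,4\}}{\infty}
    &\leadsto \prob{(3^n,0)}{\{1,3\}}{\{2,4\}}{3}\\
    &\leadsto \prob{(3^n,1)}{\{1,2,3\}}{\{4\}}{1}.
  \end{align*}
  The second mode violates atom~$1$, which is harmless as this atom has already been
  processed.
  The sequence $(3^n,1)_{n \geq 1}$ is a run.
\end{example}

\begin{theorem}[Soundness of $\leadsto$]
  \label{thm:sound}
  The relation $\leadsto$ preserves consistency.
  If there is a successful derivation, then the loop does not terminate over $\RR$.
\end{theorem}
\begin{proof}
  Consider a step from a consistent problem.
  For $i \in P$, the old slack is eventually at least $cR^n$ with $c>0$, and we add a term
  in $O(n^d\rho^n)$ with $\rho<R$.
  For $i \in \chi$, the new slack is $\rho^n$ times a polynomial with positive leading
  coefficient.
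  All other slacks remain zero.
  So consistency is preserved.
  The canonical problem is consistent.
  In a consistent and solved problem, every atom holds along $\vec{x}$ from some point on,
  so a suffix of $\vec{x}$ is a run. \qed
\end{proof}

\begin{example}
  The ceiling is essential.
  Consider
  \[
    x_1 > 0 \ \land\ x_2 > 0 \ \land\ 2x_1 - x_2 - x_1' \geq 0 \ \land\ x_2' - 3x_2 \geq 0.
  \]
  The mode $2^n(1,0)$ discharges the first atom, and afterwards $3^n(-1,1)$ would
  discharge the second.
  But the bases are in the wrong order, and the loop terminates because
  $x_1(n) \leq 2^n x_1(0) - (3^n-2^n) x_2(0)$.
\end{example}

\section{Completeness of the Calculus}
\label{sec:complete}

A run of a constraint loop may oscillate, or grow or decay faster than any exponential.
We now show that modes suffice nevertheless.

\begin{theorem}[Completeness of $\leadsto$]
  \label{thm:complete}
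  If a constraint loop does not terminate over $\RR$, then it has a successful derivation.
\end{theorem}

Throughout this section, fix a run $\vec{x}$ with slacks $s_i \geq 0$.
For $U \subseteq I$, let
\[
  F_i(w) = \sum_{n \geq 0} s_i(n) w^n
  \qquad\text{and}\qquad
  r(U) = \max_{i \in U}\ \limsup_{n \to \infty} s_i(n)^{1/n} \in [0,\infty].
\]
Let $\vec{Q}_i = \vec{a}_i + X\vec{b}_i$.
A \emph{syzygy} of $U$ is a vector $\vec{p} \in \RR(X)^U$ with
$\sum_{i \in U} p_i \vec{Q}_i = 0$.
As formal series in $1/X$, we have
\[
  S_i(X) := X^{-1} F_i(1/X)
  = \vec{Q}_i \sum_{n \geq 0} \vec{x}(n) X^{-n-1} - \vec{b}_i \vec{x}(0).
\]
Thus, every syzygy satisfies
\begin{equation}
  \label{eq:syzygy}
  \sum_{i \in U} p_i(X) S_i(X) = - \sum_{i \in U} p_i(X)\, \vec{b}_i \vec{x}(0).
\end{equation}
The series for $\vec{x}$, which may diverge everywhere, has cancelled.
By clearing denominators, we see that \eqref{eq:syzygy} also holds for each real
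$X > r(U)$ that is not a pole of $\vec{p}$.

A rational function has constant sign on all sufficiently small one-sided neighborhoods of
a point, including $\infty$.
So each such point and side makes $\RR(X)$ an ordered field.
We use linear programming over these fields to obtain either a mode or a syzygy, and then
we rule out the syzygy by \eqref{eq:syzygy}.

\subsection{Steps at the Growth Rate}

\begin{lemma}[Divergent Slacks]
  \label{lem:divergent}
  Let $0 < r = r(U) < \infty$.
  There is a mode with base $r$ that is admissible for $U$ and discharges every $j \in U$
  with $F_j(1/r) = \infty$.
\end{lemma}
\begin{proof}
  As admissible modes can be added, it suffices to consider a single $j$.
  Order $\RR(X)$ by the signs just to the right of $r$, and consider the linear program
  \[
    \text{maximize } \vec{Q}_j \vec{\xi} \quad \text{subject to} \quad
    \vec{Q}_i \vec{\xi} \geq -1 \ \ (i \in U), \qquad
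    \vec{Q}_j \vec{\xi} \leq (X-r)^{-1}.
  \]
  It is feasible and bounded.
  Let $\vec{\xi} \in \RR(X)^d$ be an optimal basic solution and let
  $v = \vec{Q}_j\vec{\xi}$.

  Assume that $v$ has no pole at $r$.
  Then the last constraint is not tight.
  By duality, there is a $\vec{p} \geq 0$ with $\vec{Q}_j + \sum_i p_i \vec{Q}_i = 0$ and
  $\sum_i p_i = v$.
  Adding $1$ to $p_j$ yields a syzygy whose entries are non-negative and bounded for
  $X \downarrow r$, and whose $j$-th entry is at least $1$.
  By \eqref{eq:syzygy}, $S_j(X)$ is bounded for $X \downarrow r$.
  By monotone convergence, this contradicts $F_j(1/r) = \infty$.

  So $v$ has a pole at $r$.
  By Cramer's rule, the poles of $\vec{\xi}$ at $r$ have order at most $d+1$.
  Let $\vec{y}(n)$ be the residue of $X^n \vec{\xi}(X)$ at $r$.
  The residue of $X^n (X-r)^{-k-1}$ is $\binom{n}{k} r^{n-k}$, so $\vec{y}$ is a mode with
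  base $r$.
  Its $i$-th slack is the residue of $X^n \vec{Q}_i \vec{\xi}$.
  Let $i \in U$.
  If $\vec{Q}_i \vec{\xi}$ has no pole at $r$, then this slack is zero.
  Otherwise, $\vec{Q}_i \vec{\xi} \geq -1$ implies that the leading Laurent coefficient is
  positive, so the slack is eventually positive.
  The second case applies to $i=j$. \qed
\end{proof}

\subsection{Steps near the Growth Rate}

If all series converge at $1/r$, then we need a base strictly below $r$.
To this end, we extend Pringsheim's theorem, which says that a power series with
non-negative coefficients is singular at its radius of convergence.

\begin{lemma}[Extending Convergence]
  \label{lem:pringsheim}
  Let $w_0 \geq 0$ and $F_i(w_0) < \infty$ for all $i \in U$.
  Let $\sum_{i \in U} q_i F_i = q$ as formal power series, where $q$ and the $q_i$ are
  polynomials and each $q_i$ is positive just to the right of $w_0$.
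  Then there is a $w > w_0$ with $F_i(w) < \infty$ for all $i \in U$.
\end{lemma}
\begin{proof}
  Write $q_i(w_0+h) = h^{k_i} u_i(h)$ with $u_i(0) > 0$, and let
  \[
    \mu_{i,k} = \sum_{n \geq k} s_i(n) \binom{n}{k} w_0^{n-k} \in [0,\infty].
  \]
  As all terms are non-negative, $F_i(w_0+h) = \sum_k \mu_{i,k} h^k$ for $h > 0$.
  So it suffices to prove $\mu_{i,k} = O(L^k)$ for some $L$.
  We first show that all $\mu_{i,k}$ are finite and that
  \begin{equation}
    \label{eq:formal}
    \sum_{i \in U} h^{k_i} u_i(h) \sum_{k \geq 0} \mu_{i,k} h^k = q(w_0+h)
  \end{equation}
  holds as an identity of formal power series.
  For $w_0=0$, this is the assumption.

  Let $w_0>0$.
  Let $K_i$ be the least $k$ with $\mu_{i,k} = \infty$, or $K_i=\infty$ if there is none.
  As $F_i(w_0) < \infty$, we have $K_i \geq 1$.
  For finite $k \leq K_i$ and $-w_0 < h < 0$, let
  \[
    G_{i,k}(h) = h^{-k} \Big( F_i(w_0+h) - \sum_{l<k} \mu_{i,l} h^l \Big).
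  \]
  The contribution of $s_i(n)$ to $G_{i,k}(h)$ is $s_i(n)$ times a divided difference of
  $w^n$.
  This divided difference is the sum of all monomials of degree $n-k$ in $k+1$ variables,
  evaluated at $(w_0,\ldots,w_0,w_0+h)$.
  It is non-negative and increases to $\binom{n}{k}w_0^{n-k}$ for $h \uparrow 0$.
  Hence, for $h \uparrow 0$,
  \begin{equation}
    \label{eq:limits}
    G_{i,k}(h) \to \mu_{i,k}
    \quad\text{and, if } k \geq 1, \quad
    h\,G_{i,k}(h) = G_{i,k-1}(h) - \mu_{i,k-1} \to 0.
  \end{equation}
  Assume that $\kappa = \min_i (k_i + K_i)$ is finite.
  Let $l_i = \max(\kappa - k_i, 0) \leq K_i$.
  Substituting the definition of $G_{i,l_i}$ into $\sum_i q_iF_i = q$ shows that
  \[
    \Phi(h) = \sum_{i \in U} h^{k_i + l_i - \kappa}\, u_i(h)\, G_{i,l_i}(h)
  \]
  is a Laurent polynomial in $h$.
  The summands with $l_i < K_i$ have finite limits for $h \uparrow 0$.
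  There is at least one summand with $l_i = K_i$.
  Each of those has $k_i + l_i = \kappa$, so it tends to $+\infty$, and its product with
  $h$ tends to $0$ by \eqref{eq:limits}.
  Thus $\Phi(h) \to \infty$ and $h\Phi(h) \to 0$, which is impossible for a Laurent
  polynomial.
  So all $\mu_{i,k}$ are finite.
  By \eqref{eq:limits}, $\sum_k \mu_{i,k}h^k$ is an asymptotic expansion of $F_i(w_0+h)$
  for $h \uparrow 0$.
  As such expansions are unique, \eqref{eq:formal} follows.

  Finally, let $u_i(h) = \sum_l u_{i,l}h^l$.
  The coefficient of $h^k$ in $u_i(h)/(1-Lh)$ is $L^k\sum_{l \leq k} u_{i,l}L^{-l}$.
  For large $L$, it is positive for all $i$ and $k$.
  Multiply \eqref{eq:formal} by $1/(1-Lh)$ and compare the coefficients of $h^{k+k_i}$.
  All contributions on the left are non-negative, and one of them is $u_i(0)\mu_{i,k}$.
  The coefficient on the right is in $O(L^k)$. \qed
\end{proof}

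\begin{lemma}[Convergent Slacks]
  \label{lem:convergent}
  Let $U$ contain an atom whose slack is not eventually zero, and let $r = r(U)$.
  If $0<r<\infty$, then assume $F_i(1/r)<\infty$ for all $i \in U$.
  There are a non-empty $\chi \subseteq U$ and a non-empty interval $J$ such that for
  every $\rho \in J$, some mode with base $\rho$ is admissible for $U$ and discharges
  exactly $\chi$.
  Here, $J = (r',r)$ with $r'>0$ if $r > 0$, and $J = (0,r')$ if $r=0$.
\end{lemma}
\begin{proof}
  Order $\RR(X)$ by the signs just to the left of $r$ if $r>0$, and just to the right of
  $0$ otherwise.
  Apply Stiemke's theorem to the rows $\vec{Q}_i$ with $i \in U$.

  In the first alternative, there is a $\vec{\xi} \in \RR(X)^d$ with
  $\vec{Q}_i\vec{\xi} \geq 0$ for all $i \in U$ such that
  $\chi = \{i \in U \mid \vec{Q}_i\vec{\xi} > 0\}$ is not empty.
  The mode $\rho^n \vec{\xi}(\rho)$ has the slacks $\rho^n (\vec{Q}_i\vec{\xi})(\rho)$, so
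  it is as required on a suitable interval $J$.

  In the second alternative, there is a syzygy $\vec{p} > 0$.
  After multiplication by the square of a common denominator, it is polynomial.
  Substitute $X = 1/w$ in \eqref{eq:syzygy} and multiply by a power of $w$.
  This gives $\sum_i q_i F_i = q$ with polynomials $q_i$ and $q$, where $q_i(w)$ has the
  sign of $p_i(1/w)$ for $w>0$.
  If $r > 0$, then Lemma~\ref{lem:pringsheim} applies with $w_0 = 1/r$ (where
  $1/\infty=0$) and yields $r(U)<r$, a contradiction.
  If $r = 0$, then all $F_i$ converge everywhere and $F_i(w) \leq q(w)/q_i(w)$ for large
  $w$.
  As $F_i$ has non-negative coefficients, it is a polynomial.
  So all slacks in $U$ are eventually zero, which is again a contradiction. \qed
\end{proof}

\subsection{Combining the Steps}

\begin{proof}[of Thm.~\ref{thm:complete}]
  Call $(U,R)$ \emph{good} if $R = \infty$ or $F_i(1/R) < \infty$ for all $i \in U$.
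  We show by induction on $|U|$ that from every problem with good $(U,R)$, one can reach a
  problem where all unprocessed atoms have eventually zero slack along the fixed run.
  This proves the theorem, since $(I,\infty)$ is good and strict atoms have positive slack
  at all times.

  If all slacks in $U$ are eventually zero, then there is nothing to do.
  Otherwise, let $r = r(U)$.
  As $(U,R)$ is good, we have $r \leq R$.
  \begin{itemize}
  \item Let $0<r<\infty$ and $F_j(1/r) = \infty$ for some $j \in U$.
    Then $r<R$.
    Lemma~\ref{lem:divergent} provides a step with base $r$ after which
    $(U \setminus \chi, r)$ is good, so the induction hypothesis applies.
  \item Let $r>0$, and assume that the first case does not apply.
    Take $\chi$ and $J=(r',r)$ from Lemma~\ref{lem:convergent}.
    The pair $(U \setminus \chi, r)$ is good, so the induction hypothesis provides
    finitely many steps with bases below $r$.
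    Choose $\rho \in J$ above all of these bases, and put a step with base $\rho$ that
    discharges $\chi$ in front of them.
  \item Let $r=0$.
    Lemma~\ref{lem:convergent} provides a step with a base $\rho<R$.
    The pair $(U \setminus \chi,\rho)$ is good, as all $F_i$ with $i \in U$ converge
    everywhere. \qed
  \end{itemize}
\end{proof}

\section{The Complexity of Constraint Loops}
\label{sec:constraint}

\subsection{Automating the Calculus}

We first show that the choice of the bases is the only hard part of finding a derivation.
Write a mode as $\sum_{l=0}^d \vec{v}_l \binom{n}{l}\rho^{n-l}$ with unknown
$\vec{v}_l \in \RR^d$, and let $\vec{v}_{d+1} = \vec{0}$.
Its $i$-th slack is $\sum_{l=0}^d \sigma_{i,l} \binom{n}{l}\rho^{n-l}$, where
\[
  \sigma_{i,l} = (\vec{a}_i + \rho\, \vec{b}_i)\, \vec{v}_l + \vec{b}_i\, \vec{v}_{l+1}.
\]
So there is an admissible mode for $U$ whose slacks have prescribed degrees
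$\delta_i \in \{-1,\ldots,d\}$ iff the following system is solvable:
\begin{equation}
  \label{eq:pattern}
  \sigma_{i,l} = 0 \ \ (i \in U,\ l > \delta_i), \qquad
  \sigma_{i,\delta_i} > 0 \ \ (i \in U,\ \delta_i \geq 0).
\end{equation}
As admissible modes with base $\rho$ can be added, one of them maximizes the degrees of
all slacks in $U$ simultaneously.
We call it \emph{maximal}.

\begin{definition}[Sweep]
  Let $\BB$ be a finite set of positive algebraic numbers.
  The \emph{sweep} over $\BB$ is the derivation that visits the elements of $\BB$ in
  decreasing order and applies a maximal mode for each of them, unless this mode
  discharges nothing.
  If the sweep discharges atom $i$, then $\rho_i$ and $\delta_i$ denote the base of that
  step and the degree of the slack of $i$ in its mode.
\end{definition}

\begin{lemma}[Optimality of the Sweep]
  \label{lem:sweep}
  The atoms discharged by the sweep and their pairs $(\rho_i,\delta_i)$ can be computed in
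  polynomial time.
  If a derivation with bases in $\BB$ discharges $i$ with base $\rho$ and degree $k$, then
  the sweep discharges $i$ and $(\rho,k) \lex (\rho_i,\delta_i)$.
\end{lemma}
\begin{proof}
  To compute the degrees of a maximal mode for given $U$ and $\rho$, start with
  $\delta_i=d$ for all $i \in U$.
  We maintain the invariant that the degrees of every admissible mode are bounded by the
  $\delta_i$.
  If \eqref{eq:pattern} is solvable, then we are done.
  Otherwise, keep all equations and delete strict inequations one at a time as long as the
  system stays unsolvable.
  Let $Z$ index the remaining inequations.
  By Gordan's theorem and the minimality of $Z$, a combination of the $\sigma_{i,\delta_i}$,
  $i \in Z$, with positive coefficients vanishes on all solutions of the equations.
  An admissible mode satisfies the equations and $\sigma_{i,\delta_i} \geq 0$.
  So it satisfies $\sigma_{i,\delta_i} = 0$ for all $i \in Z$, and we may decrement these
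  $\delta_i$.
  There are at most $m(d+1)$ such rounds, and each takes polynomial time by
  Lemma~\ref{lem:lp}.

  The second claim follows by induction over $\BB$ in decreasing order.
  At each base, the unprocessed atoms of the sweep are a subset of those of the given
  derivation.
  So the mode of that derivation is admissible for the sweep, and the maximal mode has at
  least the same degrees. \qed
\end{proof}

\subsection{The Upper Bound}

\begin{theorem}[Upper Bound for Constraint Loops]
  \label{thm:conp}
  Termination of constraint loops over $\RR$ is in \coNP, and it is in \PTIME{} for every
  fixed $d$.
\end{theorem}
\begin{proof}
  By scaling, we may replace $>0$ by $\geq 1$ in \eqref{eq:pattern}.
  Then the augmented matrix of each such system consists of rows of a single matrix
  $H(\rho)$, namely the one with the rows $(\sigma_{i,l} \mid 0)$ and
  $(\sigma_{i,l} \mid 1)$ for all $i$ and $l$.
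  It has $d(d+1)+1$ columns, and its entries are integer polynomials of degree at most $1$
  in $\rho$.
  A solvable system has a basic solution.
  By Cramer's rule, the signs of the minors of $H(\rho)$ determine which square subsystems
  are non-singular and whether their solutions satisfy the other constraints.
  So solvability depends on $\rho$ only via these signs.

  Let $\BB_0$ be the set of positive roots of those minors that are not the zero
  polynomial.
  The minors have polynomial degree and bit size.
  By the bounds from Sect.~\ref{sec:prelim}, the elements of $\BB_0$ have representations
  of polynomial size, and each component of $(0,\infty) \setminus \BB_0$ contains $m$
  rationals of polynomial size.
  Let $\BB^*$ consist of $\BB_0$ and $m$ such rationals from each component.

  If the loop does not terminate, then it has a successful derivation with at most $m$
  steps by Thm.~\ref{thm:complete}.
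  We can move its bases within their components to elements of $\BB^*$ while preserving
  their order.
  This does not affect the solvability of the systems \eqref{eq:pattern}, so we again
  obtain a successful derivation.
  By Lemma~\ref{lem:sweep} and Thm.~\ref{thm:sound}, non-termination can thus be decided
  by guessing at most $m$ algebraic numbers of polynomial size and sweeping over them.
  For fixed $d$, the matrix $H$ has polynomially many minors, so we can compute $\BB^*$
  and sweep over all of it. \qed
\end{proof}

\subsection{The Lower Bound}

The choice of a base is indeed hard, because it can encode a truth assignment.
We adapt a construction of Matsui \cite{matsui} for the products of linear functions.

\begin{theorem}[Lower Bound for Constraint Loops]
  \label{thm:conp-hard}
  Termination of constraint loops over $\RR$ is \coNP-hard, even if all atoms are
  non-strict.
\end{theorem}
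\begin{proof}
  Consider a formula in 3-CNF over $u_1,\ldots,u_k$.
  By adding a unit clause with a fresh variable, we may assume that every satisfying
  assignment sets some variable to $1$.
  Let $\PP$ be the polytope of all $(\vec{u},\vec{\pi})$ such that $0 \leq u_j \leq 1$,
  $\max(0,u_i+u_j-1) \leq \pi_{ij} \leq 1$ for $i<j$, and the literals of each clause sum
  to at least $1$, where $\neg u_j$ stands for $1-u_j$.
  Let
  \[
    \ell_1(\vec{u}) = \sum_j 9^j u_j, \qquad
    \ell_2(\vec{u},\vec{\pi}) = \sum_j 81^j u_j + 2\sum_{i<j} 9^{i+j}\pi_{ij}.
  \]
  On $\PP$, we have $u_iu_j - \pi_{ij} \leq \min(u_j,1-u_j) \leq 2u_j(1-u_j)$.
  With $\sum_{i<j} 9^i < 9^j/8$, we get
  \begin{equation}
    \label{eq:gap}
    \ell_2 - \ell_1^2 \geq \frac12 \sum_j 81^j u_j(1-u_j) \qquad \text{on } \PP.
  \end{equation}
  Now consider the following constraint loop over $(t,\vec{u},\vec{\pi})$:
  \[
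    t \geq 1 \ \land\ (\vec{u},\vec{\pi}) \in t \cdot \PP \ \land\
    t' = \ell_1(\vec{u}) \ \land\ \ell_1(\vec{u}') = \ell_2(\vec{u},\vec{\pi}).
  \]
  Here, the second conjunct stands for the inequations of $\PP$ with their constants
  multiplied by $t$.

  If $\vec{u}$ is a satisfying assignment, then let $\pi_{ij} = u_iu_j$ and
  $\rho = \ell_1(\vec{u}) \geq 1$.
  We have $\ell_2(\vec{u},\vec{\pi}) = \rho^2$, so $\rho^n(1,\vec{u},\vec{\pi})$ is a run.

  If the formula is unsatisfiable, then $\vec{u} \notin \{0,1\}^k$ on $\PP$.
  By \eqref{eq:gap} and compactness, $\ell_2 \geq \ell_1^2 + \varepsilon$ holds on $\PP$
  for some $\varepsilon>0$.
  Assume that there is a run and let $\tau_n = t(n+1)/t(n)$.
  At the point $(\vec{u}(n),\vec{\pi}(n))/t(n) \in \PP$, the form $\ell_1$ has the value
  $\tau_n$ and $\ell_2$ has the value $t(n+2)/t(n) = \tau_n\tau_{n+1}$.
  Hence $0 < \tau_n < 9^{k+1}$ and $\tau_{n+1} \geq \tau_n + \varepsilon/9^{k+1}$ for all
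  $n$, which is impossible. \qed
\end{proof}

\section{The Complexity of Affine Loops}
\label{sec:affine}

After homogenization, an affine loop has the form
\[
  \mWhile{\textstyle\bigwedge_{i} \vec{g}_i \vec{y} \rhd_i 0}{\vec{y} \leftarrow M\vec{y}}.
\]
From now on, $i$ ranges over the atoms of this guard, and
$s_i^{\vec{y}}(n) = \vec{g}_i M^n \vec{y}$.
Let $f_M$ be the characteristic polynomial of $M$.

\subsection{Loops over the Reals and the Rationals}

\begin{theorem}[Affine Loops over $\RR$]
  \label{thm:real}
  Termination of affine loops over $\RR$ is in \PTIME.
\end{theorem}
\begin{proof}
  The two atoms of an equation have opposite slacks.
  So they are never discharged, and every mode in a derivation satisfies all equations.
  In particular, it is a non-zero orbit of $M$, so its base is an eigenvalue of $M$.
  By Thm.~\ref{thm:sound}, Thm.~\ref{thm:complete}, and Lemma~\ref{lem:sweep}, the loop
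  has a run iff the sweep over the positive eigenvalues of $M$ is successful. \qed
\end{proof}

Over $\QQ$, an eigenvalue can only occur in a slack together with its conjugates.

\begin{example}
  \label{ex:golden}
  The loop $\mWhile{x_1>0}{(x_1,x_2) \leftarrow (x_2,x_1-x_2)}$ has the eigenvalues
  $\rho = (\sqrt5-1)/2$ and $-1/\rho$.
  It has the real run $\rho^n(1,\rho)$.
  But for a non-zero rational initial value, $-1/\rho$ also occurs in the closed form of
  $x_1$ and dominates it.
  So the loop terminates over $\QQ$.
\end{example}

Following Braverman \cite{braverman}, we repeatedly pass to rational subspaces, i.e., to
subspaces of $\RR^d$ that are defined by rational equations.
The sweep lets us find them in polynomial time.
Let $V_0 = M^d\,\RR^d$.
Every run is in $V_0$ after $d$ steps, and $M$ is invertible on $V_0$.
So for $\vec{y} \in V_0$, each $s_i^{\vec{y}}$ is zero or has an order in the sense of
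Sect.~\ref{sec:existing}.
Let $Y$ be the set of all $\vec{y} \in V_0 \cap \QQ^d$ whose orbit is a run.
The loop terminates over $\QQ$ iff $Y = \emptyset$.

\begin{definition}[Rational Refinement]
  \label{def:refine}
  Start with $V = V_0$ and repeat:
  \begin{enumerate}
  \item Add the equations of $V$ to the guard and sweep over the positive eigenvalues of
    $M$.
    If the sweep is not successful, then report termination.
  \item If atom $i$ was not discharged, then let $f_i = 1$.
    Otherwise, let $f_i \in \QQ[X]$ be the largest monic divisor of $f_M$ such that each
    root $\lambda$ of $f_i$, with multiplicity $e$, satisfies $\lambda \neq 0$ and
    $(|\lambda|,e-1) \lex (\rho_i,\delta_i)$.
  \item Let
    $V' = \{\vec{y} \in V \mid \vec{g}_i f_i(M) M^j \vec{y} = 0
    \text{ for all } i \text{ and } 0 \leq j < d\}$.
    If $V' = V$, then report non-termination.
    Otherwise, continue with $V'$ instead of $V$.
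  \end{enumerate}
\end{definition}

\begin{theorem}[Affine Loops over $\QQ$]
  \label{thm:rational}
  Rational refinement decides termination of affine loops over $\QQ$ in polynomial time.
  Moreover, $Y \subseteq V$ holds throughout.
\end{theorem}
\begin{proof}
  Each $V$ is rational, and it is $M$-invariant by the Cayley--Hamilton theorem.
  There are at most $d+1$ rounds.
  The polynomial $f_i$ is computed separately for each irreducible factor of $f_M$.
  As it divides $f_M$, the new equations have a polynomial size that does not depend on
  the round.
  So the procedure takes polynomial time.

  Next, let $\vec{y} \in Y \subseteq V$.
  We show $\vec{y} \in V'$.
  For each positive eigenvalue $\rho$, the component of $\vec{y}$ in the generalized
  eigenspace of $\rho$ lies in $V$, and its orbit is a mode.
  By Lemma~\ref{lem:dominant}, if $s_i^{\vec{y}}$ has order $(\rho,k)$, then the mode for
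  $\rho$ has an eventually positive $i$-th slack of degree $k$.
  The modes with larger bases have zero $i$-th slack.
  If $s_i^{\vec{y}} = 0$, then all modes have zero $i$-th slack.
  So these modes, in decreasing order and without those that discharge nothing, form a
  derivation.
  By Lemma~\ref{lem:sweep}, $s_i^{\vec{y}}$ is zero, or the sweep discharges $i$ and the
  order of $s_i^{\vec{y}}$ is at most $(\rho_i,\delta_i)$.
  The minimal polynomial of the rational recurrence sequence $s_i^{\vec{y}}$ is rational
  and divides $f_M$.
  By the bound on the order, it divides $f_i$.
  Hence $\vec{y} \in V'$.

  If Step~1 reports termination, then no run starts in $V$ by the proof of
  Thm.~\ref{thm:real}, so $Y = \emptyset$.
  Now assume that Step~3 reports non-termination.
  Then $f_i$ annihilates $s_i^{\vec{y}}$ for all $\vec{y} \in V$.
  So atoms that were not discharged have zero slack on $V$, and they are non-strict.
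  For a discharged atom $i$, the expansion \eqref{eq:leading} with
  $(\rho,k) = (\rho_i,\delta_i)$ holds for all $\vec{y} \in V$, with coefficients
  $\gamma_{i,\lambda}(\vec{y})$ that are linear in $\vec{y}$.
  Thus, $s_i^{\vec{y}}$ is eventually positive on the cone
  \begin{equation}
    \label{eq:cone}
    O_i = \Big\{\vec{y} \in V \ \Big|\ \gamma_{i,\rho_i}(\vec{y}) >
    \sum_{|\lambda| = \rho_i,\ \lambda \neq \rho_i} |\gamma_{i,\lambda}(\vec{y})| \Big\},
  \end{equation}
  which is open in $V$.
  The sum of the initial values of the modes of the sweep lies in every $O_i$, since it
  only involves positive eigenvalues.
  As rational points are dense in $V$, some rational point lies in every $O_i$, too.
  A suffix of its orbit is a run. \qed
\end{proof}

In Example~\ref{ex:golden}, the sweep discharges $x_1>0$ with $(\rho_i,\delta_i)=(\rho,0)$.
The conjugate $-1/\rho$ is too large, so $f_i=1$, and the next sweep fails.
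Over both $\RR$ and $\QQ$, termination is also \PTIME-hard: A loop with the identity as
its update terminates iff its guard is an infeasible linear program.

\subsection{Loops over the Integers}

Now $M$ is integral.
If the loop terminates over $\QQ$, then it terminates over $\ZZ$.
Otherwise, let $V$, $f_i$, and $\rho_i$ be taken from the last round of
Def.~\ref{def:refine}.
We call an atom \emph{exponential} if it was discharged with $\rho_i > 1$, and \emph{tame}
otherwise.
In particular, $z>0$ is tame.
For a tame atom, $f_i$ is a monic integer polynomial whose roots are non-zero and have
absolute value at most $1$.
By Kronecker's theorem, they are roots of unity.
The following lemma shows that only tame atoms need further attention.

\begin{lemma}[Dropping Exponential Atoms]
  \label{lem:drop}
  The loop does not terminate over $\ZZ$ iff there is a $\vec{y} \in V \cap \ZZ^d$ with
  $z=1$ such that every tame atom holds at $M^n\vec{y}$ for all large $n$.
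\end{lemma}
\begin{proof}
  After $d$ steps, an integral run is in $Y \subseteq V$.
  This proves one direction.

  For the other, let $C$ be the product of all cyclotomic factors of $f_M$, with
  multiplicities.
  The rational subspace $W = C(M)V$ is the part of $V$ that belongs to the eigenvalues that
  are not roots of unity.
  So tame atoms have zero slack on $W$, and $z$ vanishes on $W$.
  The sum of the initial values of those modes of the sweep whose base exceeds $1$ lies in
  $W$, and it lies in the cone $O_i$ from \eqref{eq:cone} for each exponential $i$.
  By density and scaling, some integral $\vec{w} \in W$ lies in all of these cones as
  well.
  For a large integer $t$, so does $\vec{y} + t\vec{w} = t(\vec{w} + \vec{y}/t)$.
  This point is integral, satisfies $z=1$, and has the same tame slacks as $\vec{y}$.
  So a suffix of its orbit is a run. \qed
\end{proof}

\begin{theorem}[Upper Bound over $\ZZ$]
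  \label{thm:integer}
  Termination of affine loops over $\ZZ$ is in $\Pi_2^p$, and it is in \PTIME{} for every
  fixed $d$.
\end{theorem}
\begin{proof}
  A root of unity of degree at most $d$ has multiplicative order at most $2d^2$.
  So for $L = (2d^2)!$ and each tame $i$, the polynomial $f_i$ divides $(X^L-1)^d$.
  For $0 \leq e < L$ and $0 \leq k < d$, let $q_{i,e,k}$ be the remainder of
  $X^e(X^L-1)^k$ modulo $f_i$, and let $\vec{h}_{i,e,k} = \vec{g}_i\, q_{i,e,k}(M)$.
  For $\vec{y} \in V$, the binomial theorem gives
  \[
    s_i^{\vec{y}}(e + jL) = \sum_{k<d} \binom{j}{k}\, \vec{h}_{i,e,k}\, \vec{y}.
  \]
  So atom $i$ holds for all large $n$ iff the following holds for every $e$:
  \begin{quote}
    $(*)$ The last non-zero number among
    $\vec{h}_{i,e,0}\vec{y},\ldots,\vec{h}_{i,e,d-1}\vec{y}$ is positive, or all of them
    are zero and $i$ is non-strict.
  \end{quote}

  The integer vectors $\vec{h}_{i,e,k}$ have polynomial size and can be computed in
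  polynomial time.
  To see this, let $\lambda_1,\lambda_2,\ldots$ be the roots of $f_i$, with
  multiplicities.
  By Newton interpolation,
  \[
    X^n \bmod f_i = \sum_{l < \deg f_i} \eta_l \prod_{j=1}^{l} (X - \lambda_j),
  \]
  where $\eta_l$ is the sum of the $\binom{n}{l}$ monomials of degree $n-l$ in
  $\lambda_1,\ldots,\lambda_{l+1}$.
  So the coefficients are bounded by $\sum_{l<d} \binom{n}{l}2^l$.
  They have polynomially many bits for $n \leq dL$, and repeated squaring computes them.

  Let $\vec{y}$ be as in Lemma~\ref{lem:drop}.
  Consider the equations of $V$, the equation $z=1$, and, for each $\vec{h}_{i,e,k}$, the
  one constraint among $\vec{h}_{i,e,k}\vec{y}' \leq -1$, $\vec{h}_{i,e,k}\vec{y}' = 0$,
  and $\vec{h}_{i,e,k}\vec{y}' \geq 1$ that holds for $\vec{y}' = \vec{y}$.
  Every integral solution $\vec{y}'$ of this system satisfies $(*)$ for all $i$ and $e$.
  If a linear system has an integral solution, then it has one whose size is polynomial in
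  the dimension and the maximal size of a single constraint, regardless of the number of
  constraints \cite[Sect.~17.1]{schrijver}.
  So we may guess $\vec{y}$ of polynomial size and check $(*)$ for universally chosen $i$
  and $e$.
  Thus, non-termination is in $\Sigma_2^p$.

  For fixed $d$, the number $L$ is constant and there are $O(m)$ vectors
  $\vec{h}_{i,e,k}$.
  The cells of their hyperplane arrangement can be enumerated in polynomial time.
  For each cell that satisfies $(*)$ for all $i$ and $e$, we solve the integer program
  above by Lenstra's algorithm \cite{lenstra}. \qed
\end{proof}

The universal choice of $e$ cannot be avoided, even for very simple updates.

\begin{theorem}[Lower Bound over $\ZZ$]
  \label{thm:integer-hard}
  Termination of affine loops over $\ZZ$ is $\Pi_2^p$-hard, even if the update only
  permutes the variables.
\end{theorem}
\begin{proof}
  Deciding $\exists \vec{u} \in \{0,1\}^k\, \forall \vec{w} \in \{0,1\}^l.\ \bigvee_t T_t$,
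  where each $T_t$ is a conjunction of one to three literals, is $\Sigma_2^p$-complete
  \cite{stockmeyer}.
  Let $p_1,\ldots,p_l$ be the first $l$ primes, and let $N_t$ be the product of those
  $p_j$ where $w_j$ occurs in $T_t$.
  All $p_j$ and $N_t$ are polynomially bounded.

  A \emph{ring} of length $N$ consists of variables $c[0],\ldots,c[N-1]$ with the update
  $c[h] \leftarrow c[(h+1) \bmod N]$.
  Our loop has the unchanged variables $u_1,\ldots,u_k$, a ring $c_j$ of length $p_j$ for
  each $j$, and a ring $o_t$ of length $N_t$ for each $t$.
  The \emph{value} of the literal $u_i$ is $u_i$, the value of $w_j$ is $c_j[0]$, and
  negation subtracts the value from $1$.
  The guard consists of
  \[
    0 \leq u_i \leq 1, \qquad c_j[h] \geq 0, \qquad \sum_h c_j[h] = 1, \qquad
    \sum_t o_t[0] \geq 1,
  \]
  and of the requirement that $o_t[0]$ is at most the value of each literal of $T_t$.

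  In an integral run, each ring $c_j$ contains a single $1$ and zeros otherwise.
  So $c_j[0]=1$ holds exactly at the times in one residue class modulo $p_j$.
  By the Chinese remainder theorem, $(c_1[0],\ldots,c_l[0])$ takes every value in
  $\{0,1\}^l$.
  At each time, some $o_t[0]$ is at least $1$, so $T_t$ is true.
  Hence $\vec{u}$ witnesses that the formula is true.

  Conversely, let $\vec{u}$ be a witness, and put the $1$ of each ring $c_j$ at position
  $0$.
  The truth value of $T_t$ at time $n$ depends only on $n \bmod N_t$.
  If we initialize $o_t[h]$ with the truth value at time $h$, then the guard holds
  forever. \qed
\end{proof}

This completes the proof of Thm.~\ref{thm:main}.

\section{Related Work}
\label{sec:related}

The closest result on constraint loops is the decidability theorem of \cite{kow} for
non-strict constraints over $\RR$.
It was preceded by a decision procedure for two variables \cite{glow} and its
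polynomial-time version \cite{gk}.
Thm.~\ref{thm:conp} extends the latter to every fixed dimension.
We use no result of \cite{kow} and have not compared the two proofs in detail.
So we claim neither decidability nor priority for the qualitative content of
Thm.~\ref{thm:complete}.
Our contribution is the exact complexity.

Exponential polynomials as witnesses for constraint loops go back to the geometric
non-termination arguments of Leike and Heizmann \cite{lh}.
Frohn and Fuhs \cite{ff} already turned the acceleration calculus into a calculus for
proving non-termination.
It constructs sets of non-terminating initial values for deterministic loops, and it is
not complete.
The maximal steps of our sweep resemble the greedy synthesis of lexicographic ranking
functions \cite{bg}.
Sign conditions on syzygies along the positive half-line also appear in the study of
positive elements of polynomial modules \cite{emt}.

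For affine loops, the reduction to positive eigenvalues is due to Tiwari \cite{tiwari} and
the descent through rational subspaces is due to Braverman \cite{braverman}.
The procedures for $\ZZ$ in \cite{opw,how} search for integer points in convex
semi-algebraic sets.
Lemma~\ref{lem:drop} replaces these sets by linear conditions.
For loops with rational eigenvalues and arbitrary propositional guards, termination is
\coNP-complete \cite{hfg}.
That result is incomparable to ours, as we allow all eigenvalues but only conjunctive
guards.
The encoding of assignments by residues modulo primes in Thm.~\ref{thm:integer-hard} is
due to Stockmeyer and Meyer \cite{sm}.

\section{Conclusion and Future Work}
\label{sec:conclusion}

We adapted modular loop acceleration to the construction of infinite runs
(Sect.~\ref{sec:calculus}) and showed that the resulting calculus is complete over the
reals (Sect.~\ref{sec:complete}).
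Once the growth rates are known, a derivation can be found in polynomial time.
For constraint loops, finding these rates makes termination \coNP-complete
(Sect.~\ref{sec:constraint}).
For affine loops, they are eigenvalues, which gives polynomial time over $\RR$ and $\QQ$.
Over $\ZZ$, the remaining difficulty comes from integrality and roots of unity, and it is
captured by $\Pi_2^p$ (Sect.~\ref{sec:affine}).

Our upper bounds do not cover constraint loops over $\QQ$ or $\ZZ$, or guards with
disjunctions.
Moreover, the calculus yields a sequence that satisfies the constraints from some point
on, and we have not bounded the size of an initial value from which they hold at once.
We have not implemented the procedures.
Since the sweep only needs root isolation and linear programming, this is a natural next
step.

\end{document}
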